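\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the asymptotic formula for the number of
correlation-immune boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A boolean function on $\{0,1\}^n$ is \textit{correlation-immune\/} of
order~$k$ if it has the same number of ones on every subcube of
codimension~$k$. Canfield, Gao, Greenhill, McKay and Robinson found the
asymptotic number of such functions of a given weight, with $k$ allowed to
grow. Kuperberg, Lovett and Peled later derived the formula from a general
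local limit theorem.

We give a short elementary proof, with a wider range and a smaller error term
than the original theorem. In both earlier proofs the difficult step is to
bound a Fourier integral away from its peaks. Here that step is replaced by
one induction on~$n$: if a polynomial of low degree is on average close to the
integers, then rounding its values gives a polynomial of low degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $n,k,q$ with $1\le k\le n$ and $0\le q\le 2^{n-k}$, and put
$\lambda=q/2^{n-k}$. Write $N(n,k,q)$ for the number of functions
$g:\{0,1\}^n\to\{0,1\}$ that take the value~1 exactly $q$ times on each
subcube obtained by fixing $k$ coordinates. These are the
\textit{correlation-immune\/} functions of order~$k$ and weight~$2^kq$, and
those with $\lambda=\frac12$ are called \textit{resilient}. Their supports are
the binary orthogonal arrays of strength~$k$ without repeated rows. Let
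$N(n,k)=\sum_q N(n,k,q)$, and set
\[
 M=\sum_{j=0}^k\binom nj,\qquad Q=\sum_{j=1}^k j\binom nj,\qquad
 A=\lambda(1-\lambda).
\]

Denisov~\cite{Denisov1} determined $N(n,k)$ asymptotically for fixed~$k$.
Canfield, Gao, Greenhill, McKay and Robinson confirmed his formula, which he
had withdrawn in~\cite{Denisov2}, and extended it to growing~$k$ and
prescribed weight. Their main theorem is as follows.

\begin{theorem}[Canfield et al.\ {\cite[Theorem 1.2]{CGGMR}}]\label{old}
Suppose that $n\to\infty$ and that $k=k(n)$ and $q=q(n)$ satisfy
\begin{equation}\label{oldrange}
 \frac{\min\{q,\,2^{n-k}-q\}}{2^{5k}n^{6k+3}M^3}\to\infty .
\end{equation}
Then $\eta=2^{-n/2+3k}n^{3k+3/2}M^{3/2}A^{-1/2}$ tends to zero, and
\[
 N(n,k,q)=2^Q\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{-2^n}
   \bigl(\pi A\,2^{n+1}\bigr)^{-M/2}\bigl(1+O(\eta)\bigr).
\]
\end{theorem}

Kuperberg, Lovett and Peled~\cite{KLP} proved a local limit theorem that
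counts designs, and orthogonal arrays over any alphabet. In the binary case it
gives the same main term with relative error $(cn/k)^{ck}(A2^n)^{-1/2}$, for
an unspecified constant~$c$. Pankov~\cite{Pankov} refined the local limit
theorems for random boolean mappings and applied them to vector-valued
functions.

We will prove the following stronger form of Theorem~\ref{old}. All implied
constants in this paper are absolute.

\begin{theorem}\label{main}
Suppose that $0<q<2^{n-k}$ and that
\[
 \xi=2^{-n/2}n^{3/2}M^2A^{-1/2}
\]
is at most~$1$. Then
\[
 N(n,k,q)=2^Q\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{-2^n}
   \bigl(\pi A\,2^{n+1}\bigr)^{-M/2}\bigl(1+O(\xi)\bigr).
\]
\end{theorem}

\begin{remark}\label{implies}
Theorem~\ref{main} implies Theorem~\ref{old}. Indeed,
$A2^n\ge 2^{k-1}\min\{q,2^{n-k}-q\}$, so \eqref{oldrange} gives $\eta\to0$.
Moreover $M\le(n+1)^k\le(2n)^k$, and hence
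\[
 \xi=M^{1/2}(2n)^{-3k}\,\eta\le(2n)^{-5k/2}\,\eta .
\]
\end{remark}

The two corollaries in~\cite{CGGMR}, stated there for $k$ up to a constant
multiple of $n/\log n$, improve accordingly.

\begin{corollary}\label{total}
Let $n\to\infty$ with $1\le k\le n/25$. Then
$\xi_0=2^{-n/2}n^{3/2}M^2$ tends to zero, and
\begin{align}
 N(n,k,2^{n-k-1})&=2^{2^n+Q}(2^{n-1}\pi)^{-M/2}\bigl(1+O(\xi_0)\bigr),
   \label{res}\\
 N(n,k)&=2^{2^n+Q-k}(2^{n-1}\pi)^{-(M-1)/2}\bigl(1+O(\xi_0)\bigr).
   \label{sum}
\end{align}
\end{corollary}

As in the earlier proofs, we use Fourier inversion and a Gaussian
approximation near the origin. We take the weights of subfunctions as
coordinates, following Denisov~\cite{Denisov1,Denisov2}, and we cut one
fundamental domain along a Euclidean ball, following~\cite{KLP}. The
simplification lies in the rounding lemma, Lemma~\ref{round}, whose short
inductive proof takes care of everything outside the ball.

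Section~\ref{sec:integral} expresses $N(n,k,q)$ as an integral over a space of
polynomials. Section~\ref{sec:round} proves the rounding lemma, and
Section~\ref{sec:ball} estimates the integral. Theorem~\ref{main} and
Corollary~\ref{total} are deduced in Section~\ref{sec:proofs}. The last
section compares the argument with its predecessors.

\section{The count as an integral over polynomials}\label{sec:integral}

For $S\subseteq\{1,\dots,n\}$, regard $x^S=\prod_{j\in S}x_j$ as a function on
$\{0,1\}^n$. Let $V=V_{n,k}$ be the $M$-dimensional space of polynomials
\[
 f=\sum_{|S|\le k}\theta_S\,x^S\qquad(\theta_S\in\mathbb{R}),
\]
with measure $df=\prod_S d\theta_S$. The polynomials with integer coefficients
form a lattice $L=L_{n,k}$, and the torus $\T=V/L$ has volume~1.

Let $Y$ equal 1 with probability $\lambda$ and 0 otherwise, and define
\[
 \phi(t)=\E\,e^{2\pi it(Y-\lambda)},\qquad
 G(f)=\prod_{x\in\{0,1\}^n}\phi(f(x)).
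\]

\begin{lemma}\label{integral}
For $0<\lambda<1$, the function $G$ is well defined on $\T$, and
\[
 N(n,k,q)=\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{-2^n}
   \int_\T G(f)\,df .
\]
\end{lemma}

\begin{proof}
The indicator of a subcube of codimension $k$ lies in $V$, and each $x^S$ with
$|S|\le k$ is a sum of such indicators. Therefore a boolean function $g$ is
counted by $N(n,k,q)$ if and only if the numbers
\[
 X_S=\sum_x\bigl(g(x)-\lambda\bigr)x^S\qquad(|S|\le k)
\]
all vanish. These numbers are integers, because
$\lambda\sum_x x^S=2^{k-|S|}q$.

Now let the values $g(x)$ be independent copies of~$Y$. Then
$G(f)=\E\exp(2\pi i\sum_S\theta_SX_S)$. So $G$ has period~1 in each
$\theta_S$, and its integral over $\T$ is the probability that every $X_S$ is
zero. Each function being counted has $\lambda2^n$ ones, and thus occurs with
probability $(\lambda^\lambda(1-\lambda)^{1-\lambda})^{2^n}$.
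\end{proof}

For a real function $u$ on $\{0,1\}^n$, write
$\norm u=\bigl(2^{-n}\sum_x u(x)^2\bigr)^{1/2}$. The $\pm1$-valued Walsh
functions $\chi_S=\prod_{j\in S}(1-2x_j)$ with $|S|\le k$ form an orthonormal
basis of~$V$. We need two consequences. First, if $f=\sum_Sc_S\chi_S\in V$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
 \max_x|f(x)|\le\sum_S|c_S|\le M^{1/2}\norm f .
\end{equation}
Second, $\chi_S$ is $(-2)^{|S|}x^S$ plus terms of lower degree. The change of
basis is thus triangular, with $df=2^Q\prod_S dc_S$, and so
\begin{equation}\label{gauss}
 \int_V e^{-b\norm f^2}\,df=2^Q(\pi/b)^{M/2}\qquad(b>0).
\end{equation}

\section{Rounding a polynomial of low degree}\label{sec:round}

Let $d(t)$ be the distance from $t$ to the nearest integer, and let $d(f)$ be
the function $x\mapsto d(f(x))$. In this section $n$ and $k$ are arbitrary
nonnegative integers; the definitions of $V$, $L$, $M$ and
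inequality~\eqref{sup} need no change.

\begin{lemma}\label{round}
If $f\in V$ and $\norm{d(f)}\le\frac13\,2^{-k}M^{-1/2}$, then there is
$p\in L$ with $|f-p|=d(f)$ at every point of\/ $\{0,1\}^n$.
\end{lemma}

\begin{proof}
If $n=0$ or $k=0$, then $f$ is a constant and we round it. Otherwise we use
induction on~$n$. Put $\varepsilon=\norm{d(f)}$. Let $f_0,f_1\in V_{n-1,k}$ be
the restrictions of $f$ to $x_n=0$ and $x_n=1$, and let
$h=f_1-f_0\in V_{n-1,k-1}$. Since
$\norm{d(f_0)}^2+\norm{d(f_1)}^2=2\varepsilon^2$, we have
\[
 \norm{d(f_a)}\le\varepsilon\ \text{ for some }a\in\{0,1\},\qquad
 \norm{d(h)}\le\norm{d(f_0)}+\norm{d(f_1)}\le2\varepsilon .
\]
Both smaller spaces have dimension at most $M$, and the factor~2 for $h$ is
allowed because its degree is at most $k-1$. The induction hypothesis
therefore gives $p'\in L_{n-1,k}$ and $p''\in L_{n-1,k-1}$ with
$\norm{f_a-p'}\le\varepsilon$ and $\norm{h-p''}\le2\varepsilon$.

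Since $f=f_a+(x_n-a)h$, the polynomial $p=p'+(x_n-a)p''\in L$ satisfies
$\norm{f-p}\le3\varepsilon$. By~\eqref{sup},
\[
 \max_x|f(x)-p(x)|\le3\varepsilon M^{1/2}\le2^{-k}\le\tfrac12 .
\]
Thus $p(x)$ is a nearest integer to $f(x)$ for every~$x$.
\end{proof}

\section{The integral outside and inside a ball}\label{sec:ball}

Assume the hypotheses of Theorem~\ref{main}, and define
\[
 v=A2^n,\qquad r=(nM/v)^{1/2},\qquad B=\{f\in V:\norm f\le r\}.
\]
We have $M\ge2^k$. Also $\xi\le1$ gives $2^{n-2}\ge v\ge M^4$, so certainly
$n\ge3$. Hence
\begin{equation}\label{small}
 M^{1/2}r=\frac{\xi}{nM}\le\tfrac13\,2^{-k}.
\end{equation}
By~\eqref{sup}, the members of $B$ take their values in $[-\frac16,\frac16]$.
No two of them can differ by a nonzero element of $L$, so we may also regard
$B$ as a subset of~$\T$.

\begin{lemma}\label{outside}
For all $f\in\T\setminus B$ we have $|G(f)|\le e^{-8nM}$.
\end{lemma}

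\begin{proof}
If $\norm{d(f)}\le r$, then \eqref{small} and Lemma~\ref{round} show that $f$
is congruent modulo $L$ to a member of~$B$. So $\norm{d(f)}>r$. Since
$|\sin\pi t|\ge2d(t)$, we have
\[
 |\phi(t)|^2=1-4A\sin^2\pi t\le e^{-16A\,d(t)^2},
\]
and therefore $|G(f)|\le e^{-8v\norm{d(f)}^2}\le e^{-8vr^2}=e^{-8nM}$.
\end{proof}

\begin{lemma}\label{inside}
With $Z=2^Q(2\pi v)^{-M/2}$, we have
$\int_BG(f)\,df=Z\bigl(1+O(\xi)\bigr)$.
\end{lemma}

\begin{proof}
The variable $Y-\lambda$ has mean~0, variance~$A$, and third absolute moment
at most~$A$. By Taylor's theorem, for $|t|\le\frac16$,
\[
 \phi(t)=1-2\pi^2At^2+O(A|t|^3)=\exp\bigl(-2\pi^2At^2+O(A|t|^3)\bigr),
\]
where taking the logarithm is justified by
$|\phi(t)-1|\le2\pi^2At^2<\frac12$. For $f\in B$, inequality~\eqref{sup} gives
$A\sum_x|f(x)|^3\le vM^{1/2}r^3=\xi$. So, throughout $B$,
\[
 G(f)=H(f)\bigl(1+O(\xi)\bigr),\qquad\text{where }
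 H(f)=e^{-2\pi^2v\norm f^2}.
\]
By~\eqref{gauss}, $\int_VH=Z$. Outside $B$ we have
$H\le e^{-\pi^2nM}H^{1/2}$, so \eqref{gauss} also gives
\[
 \int_{V\setminus B}H\le e^{-\pi^2nM}\,2^{M/2}Z .
\]
This is $O(\xi Z)$, because $\xi\ge2^{-n/2}$.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollary}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $2\pi v=\pi A\,2^{n+1}\le2^{n+1}$, we have $Z\ge e^{-nM}$. The torus has
volume~1, so Lemmas~\ref{outside} and~\ref{inside} give
\[
 \int_\T G(f)\,df=Z\bigl(1+O(\xi)+O(e^{-7nM})\bigr)=Z\bigl(1+O(\xi)\bigr).
\]
Substituting this into Lemma~\ref{integral} proves the theorem.
\end{proof}

By Remark~\ref{implies}, the proof of Theorem~\ref{old} is now complete too.

\begin{proof}[Proof of Corollary~\ref{total}]
For $k\le\beta n\le n/2$ the standard entropy bound says that
$M\le(\beta^\beta(1-\beta)^{1-\beta})^{-n}$. Taking $\beta=1/25$ gives
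$M\le2^{0.243n}$, so $\xi_0\to0$. Now \eqref{res} is the case
$\lambda=\frac12$ of Theorem~\ref{main}. Denote its main term by $W$, and note
that $W\ge2^{2^n}e^{-nM}$.

For \eqref{sum}, write $\lambda=\frac12+y$, so that $y$ runs over multiples of
$2^{k-n}$, and put $s=(nM/2^n)^{1/2}$. Hoeffding's
inequality~\cite{Hoeffding} states that the average of $m$ independent fair
bits differs from $\frac12$ by more than $s$ with probability at most
$2e^{-2ms^2}$. Hence the total number of boolean functions with $|y|>s$ is at
most $2^{2^n+1}e^{-2nM}=O(\xi_0W)$.

For $|y|\le s$ we have $A=\frac14(1-4y^2)$ and
$\lambda^\lambda(1-\lambda)^{1-\lambda}=\frac12\exp(2y^2+O(y^4))$. Since
$Ms^2+2^ns^4=O(\xi_0)$, Theorem~\ref{main} gives
\[
 N(n,k,q)=W\,e^{-2^{n+1}y^2}\bigl(1+O(\xi_0)\bigr).
\]
The function $e^{-2^{n+1}y^2}$ is unimodal with maximum~1, so its sum over
these values of $y$ is
\[
 2^{n-k}\int_{-s}^s e^{-2^{n+1}y^2}\,dy+O(1)
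 =2^{-k}(2^{n-1}\pi)^{1/2}\bigl(1+O(e^{-2nM}+2^{k-n/2})\bigr).
\]
The last error term is $O(\xi_0)$, and \eqref{sum} follows.
\end{proof}

\section{Final remarks}\label{sec:final}

The integral in~\cite{CGGMR} is written in Walsh coordinates, where the
integrand has $2^Q$ peaks. Sections~3 and~4 of that paper classify the peaks,
surround each by a box whose sides depend on $|S|$, and assign a peak to every
other point by a recursion on degree. They then bound the integrand using
iterated differences and a partition into subcubes. Lemmas~\ref{round}
and~\ref{outside} replace both sections, and $2^Q$ appears as a Jacobian.

This also explains the better error term. The argument with boxes loses a
factor of order $(2n)^k$, which the Taylor remainder cubes: in our notation
$\eta=v\,((2n)^kr)^3$. Lemma~\ref{round} loses nothing, because the last line
of its proof turns the crude bound $\norm{f-p}\le3\varepsilon$ into the
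equality $\norm{f-p}=\varepsilon$ before the next step of the induction.

The idea of rounding a nearly integral function to a lattice point is used
in~\cite{KLP}, where it takes two stages. A local correctability argument
shows that if most values are near integers then all of them are. Short
integer vectors spanning the orthogonal complement of $V$, which must be
constructed for each application, then force the rounded function to lie
in~$V$. Our induction needs neither stage. On the other hand it relies on the
product structure of the cube, and it does not recover the general theorem
of~\cite{KLP}.

Finally, the splitting $f=f_0+x_nh$ is the usual recursion for Reed--Muller
codes~\cite[Chapter~13]{MS}. Lemma~\ref{round} itself is an integer-valued
relative of the Kindler--Safra theorem~\cite{KS} on boolean functions of
nearly low degree. Sharpening a rough approximation by means of a norm
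inequality is a familiar step in that subject; see for example Keller and
Klein~\cite{KK}, who use hypercontractivity. We can afford a threshold that
depends on $M$, so the Cauchy--Schwarz inequality is enough.

\end{document}
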